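# Exact Monte–Carlo Sampling for the Lee–Yang Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a Monte–Carlo algorithm which draws independent, exactly distributed samples from the thermal ensemble of Bethe states of the scaling Lee–Yang model (SLYM). We prove that the expected number of solutions of the Bethe equations per sample is bounded by one absolute constant, for all masses, temperatures and volumes. The partition function is obtained with relative error $\epsilon$ from $O(\epsilon^{-2})$ solutions, and it always lies within a constant factor of its thermodynamic Bethe ansatz value. Its massless limit is the sum of the squares of the two Rogers–Ramanujan characters, with no modification of the scattering matrix.

---

The thermodynamic Bethe ansatz (TBA) of Yang and Yang [1] became a tool for perturbed conformal field theories through the work of Al. Zamolodchikov [2]. Gepner [3] proposed to simulate the underlying gas directly, by a Metropolis walk on the Bethe quantum numbers. He reached a precision of about $0.1\%$ for free bosons and fermions. For the SLYM, his interacting example, he found a massless limit which disagrees with the characters, and he conjectured that the scattering matrix lacks a factor. Markov chains on Bethe states were used earlier in ref. [4]; for later developments see ref. [5], and for sampling guided by the TBA density see ref. [6]. To our knowledge, none of these algorithms has a proven bound on its cost in an interacting model. Here we construct an exact algorithm for the SLYM and prove such a bound, uniformly in all the parameters.

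The model has one particle, of mass $m$, with the scattering amplitude [7]
$$S(\beta)={\sinh\beta+i\sin(\pi/3)\over\sinh\beta-i\sin(\pi/3)}=-e^{-2\pi i g(\beta)},\qquad g(\beta)={1\over\pi}\arctan{2\sinh\beta\over\sqrt3}.\tag{1}$$
We put the gas on a circle of length $l$ at inverse temperature $r$, and define
$$\lambda={l\over2\pi r},\qquad R=mr,\qquad L={ml\over 2\pi}=\lambda R.\tag{2}$$
Since $S(0)=-1$, the quantum numbers obey an exclusion rule [2]. A *state* is a sequence $I=(I_1<\dots<I_N)$ in $\mathbb Z+(N-1)/2$, with $N\ge0$. Its rapidities $\beta_1<\dots<\beta_N$ solve the Bethe equations
$$z(\beta_j)=I_j,\qquad z(\beta)=L\sinh\beta-\sum_{k=1}^Ng(\beta-\beta_k).\tag{3}$$

An ordered solution always exists. The flow $\dot\beta_j=I_j-z(\beta_j)$ is the steepest descent of a real analytic function which tends to infinity at infinity. It therefore converges to a solution, by the theorem of Łojasiewicz that bounded analytic gradient trajectories converge [8]. It preserves the order, because $\dot\beta_{j+1}-\dot\beta_j\ge1$ whenever $\beta_{j+1}=\beta_j$. The limiting rapidities are distinct because the $I_j$ are. We do not assume uniqueness. We fix any rule which assigns an ordered solution to each state, and our results and constants hold for every such rule.

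The energy and the partition function are
$$\bar E(I)=R\sum_j\cosh\beta_j,\qquad Z=\sum_Ie^{-\bar E(I)}.\tag{4}$$
Multiply eq. (3) by ${\rm sgn}\,I_j$ and sum over $j$. Each pair $j>k$ contributes $-({\rm sgn}\,I_j-{\rm sgn}\,I_k)\,g(\beta_j-\beta_k)\le0$, and so
$$\bar E(I)\ge{1\over\lambda}\sum_j|I_j|.\tag{5}$$
In particular $Z$ is finite. Our aim is to sample the Gibbs distribution $e^{-\bar E}/Z$.

Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. For a function or a sequence, ${\rm Var}$ is the total variation and $\|\cdot\|_{BV}=\sup|\cdot|+{\rm Var}$.

It is useful to begin with free fermions. Let $\Lambda$ be $\mathbb Z$ or $\mathbb Z+\frac12$, and give the level $n\in\Lambda$ an energy $v_n$. The occupation numbers $\sigma_n\in\{0,1\}$ are then independent, with means $F(v_n)$, where $F(t)=1/(1+e^t)$. Their distribution is
$$p_v(\sigma)=\prod_n{e^{-v_n\sigma_n}\over1+e^{-v_n}}.\tag{6}$$
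To compare two such gases, write $v=b+w$ and $\xi_n=\sigma_n-F(b_n)$. Level by level we find
$$\log{p_v(\sigma)\over p_b(\sigma)}=-\sum_n(w_n\xi_n+\kappa_n),\qquad0\le\kappa_n\le F(b_n)(e^{-w_n}-1+w_n),\tag{7}$$
where $\kappa_n=\log[1-F(b_n)+F(b_n)e^{-w_n}]+F(b_n)w_n$.

For the interacting gas, the TBA supplies a first guess for the level energies. The kernel $K=g'$ is positive and even, with integral one and Fourier transform $\cosh(\pi k/6)/\cosh(\pi k/2)$. We also use the universal kernel [9]
$$s(\beta)={3\over4\pi\cosh(3\beta/2)},$$
whose transform is $1/(2\cosh(\pi k/3))$. Thus $\int s=\frac12$, $s*e^{\pm\beta}=e^{\pm\beta}$, and $K=s+s*K$. The last relation gives
$$\varphi=\varphi_0-K*\chi\quad\Longrightarrow\quad\varphi=s*(\varphi-\chi)+\varphi_0-s*\varphi_0.\tag{8}$$

The TBA equation, and the TBA value $\Phi$ of $\log Z$, are
$$\varepsilon=R\cosh\beta+K*\psi,\qquad\psi=\log(1+e^{-\varepsilon}),\qquad\Phi=L\int\psi(\beta)\cosh\beta\,d\beta.\tag{9}$$
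The equation has a unique solution with $\varepsilon-R\cosh\beta$ bounded and nonnegative, since it is a contraction with ratio $\frac12$ on such functions (see ref. [10] for general results). The solution is smooth and even. We write $f=F(\varepsilon)\le\frac12$. From $\psi\le e^{-R|\sinh\beta|}$ we get $0\le\Phi\le2\lambda$.

Define the dressed exponentials by $\varphi_\pm=e^{\pm\beta}-K*(f\varphi_\pm)$, with $\varphi_\pm-e^{\pm\beta}$ bounded. This is again a contraction. Then $\varepsilon'=R(\varphi_+-\varphi_-)/2$. The equilibrium counting function $z_*$ is the odd function with derivative $L(\varphi_++\varphi_-)/2$, and it obeys
$$z_*=L\sinh\beta-g*(fz_*').\tag{10}$$

By eq. (8), $\varphi_\pm$ are fixed points of the contraction $\varphi\mapsto s*((1-f)\varphi)$, and they are the limits of its iterates starting from $e^{\pm\beta}$. Hence they are positive. Since $s$ is log-concave, the ordered $2\times2$ minors of $s(\beta-\gamma)$ are nonnegative. By the Cauchy–Binet formula [11], each iteration then keeps the ratio of the two functions nondecreasing. So $\varphi_+/\varphi_-$ is nondecreasing.

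We define the equilibrium level energies by $a=\varepsilon\circ z_*^{-1}$ and $a_n=a(n)$. We have $\lambda a'=(\varphi_+-\varphi_-)/(\varphi_++\varphi_-)$ and $0<z_*'\le L\cosh\beta$. It follows that
$$a\ \hbox{is even and convex},\qquad|a'|\le{1\over\lambda},\qquad a(x)\ge{|x|\over\lambda}.\tag{11}$$
In particular ${\rm Var}\,\psi\le2\log2$, ${\rm Var}f\le1$ and $\int fz_*'\le2\lambda$.

We can now describe the algorithm. A trial has two stages: 1) Drawing the occupation numbers of a free Fermi gas with random level energies. 2) Solving eq. (3) once, to compute a weight. The algorithm contains two absolute constants, an integer $d\ge1$ and a number $\lambda_0\ge2^d$, which are fixed in the proof.

For $\lambda\ge\lambda_0$ we introduce a window and a compact coordinate,
$$\Lambda_0=\{n\in\Lambda:|n|\le30\lambda^2\},\qquad\tau(n)={1\over2}+{n\over2(\lambda+|n|)}.\tag{12}$$
A *block of depth* $j$ is a nonempty set of the form $\{n\in\Lambda_0:i2^{-j}\le\tau(n)<(i+1)2^{-j}\}$, with $i$ an integer. We use the depths $0\le j\le j_*=\lceil11+3\log_2\lambda\rceil$. Neighboring levels of $\Lambda_0$ differ in $\tau$ by at least $1/(1922\lambda^3)$, so the blocks of depth $j_*$ are single levels.

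In the first stage we choose $\Lambda=\mathbb Z$ or $\mathbb Z+\frac12$ with equal probabilities. We then choose the energies by one of two rules, again with equal probabilities, and draw $\sigma$ from $p_v$. If $\lambda<\lambda_0$ only the first rule is used.

The first rule is $v_n=|n|/2\lambda$.

For the second rule we pick a depth $j\in[d,j_*]$ with probability proportional to $2^{-j}$, and a block $J$ of this depth uniformly. We pick independent integers $k$ and $k_B$, one for each block $B$ of depth $d$. Each has probability proportional to $1/(1+k^2)$ on $|k|\le\lambda$. We set
$$v_n=a_n+\delta\Big(\sum_Bk_B1_B(n)+k1_J(n)\Big),\qquad\delta={2^{-d}\over\sqrt\lambda},\tag{13}$$
on $\Lambda_0$, and leave the other levels empty.

Let $Q$ be the resulting distribution of $(\Lambda,\sigma)$. If the parity of the particle number matches $\Lambda$, the occupied levels form a state $I$, and the weight of the trial is $\omega=e^{-\bar E(I)}/Q(I)$. Otherwise $\omega=0$.

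Our main result is the following. *There are absolute constants $d$, $\lambda_0$ and $C_*$ such that, for all $m,r,l>0$,*
$$e^{-\bar E(I)}\le C_*e^\Phi\,Q(I)\quad\hbox{for every state }I,\tag{14}$$
$$Z\ge e^\Phi/C_*.\tag{15}$$

The mean of $\omega$ is $Z$, so there are three consequences.

1) Accept a trial with probability $\omega/(C_*e^\Phi)$. The accepted states are independent and have exactly the Gibbs distribution. The expected number of trials per sample is at most $C_*^2$.

2) The average of $\omega$ over $M$ trials is an unbiased estimate of $Z$ itself. Since $0\le\omega\le C_*^2Z$, its relative standard deviation is at most $C_*/\sqrt M$.

3) For all $m,r,l$ we have $|\log Z-\Phi|\le\log C_*$.

For comparison with the last statement, the extensive term of the free energy was established for the Lieb–Liniger gas in ref. [12]. Saddle point and tree expansions predict that $\log Z-\Phi\to0$ as $l\to\infty$ at fixed $m$ and $r$ [13]. We do not prove that limit, but our bound holds throughout the crossover from the massive to the conformal regime.

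We count the cost in solutions of eq. (3), in exact real arithmetic. The rest of a trial takes $O((1+\lambda)^2\log(2+\lambda))$ operations on average, once eqs. (9–10) have been solved and tables of size polynomial in $\lambda$ have been filled. Indeed, the first rule can be sampled by thinning a Poisson process with intensities $e^{-|n|/2\lambda}$. For the second rule there are $O(\lambda^2\log\lambda)$ choices of $J$. For each of them the sum over the integers in $Q$ factorizes over the blocks $B$. Apart from the common factor $e^{-\sum a_n\sigma_n}$, each factor depends on $\sigma$ only through the particle numbers in $B$ and $J$, so it can be tabulated.

We turn to the proof of eq. (14). The counting function $z$ need not increase, as a single particle at small $L$ already shows. However, we prove in the Appendix that for every state and every $L$ the negative part of $z'$ obeys
$$\int_{\mathbb R}(z')_-\le C_0,\qquad\int_U(z')_-\le1+{4\over\pi^2}<{3\over2}.\tag{16}$$
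Here $C_0$ is absolute, and $U$ is any open interval which contains no rapidity.

By the intermediate value theorem we can choose an increasing sequence $\gamma_n$, $n\in\Lambda$, with $z(\gamma_n)=n$ and $\gamma_{I_j}=\beta_j$. On $[\gamma_n,\gamma_{n+1}]$ we have $\int z'=1$ and $\int|z'|\le1+2C_0$. Hence, whenever $\varphi z'$ is integrable,
$$\Big|\sum_n\varphi(\gamma_n)-\int\varphi z'\Big|\le(1+2C_0)\,{\rm Var}\,\varphi.\tag{17}$$

Let $\nu=\sum_j\delta_{\beta_j}$, so that $z'=L\cosh\beta-K*\nu$. Summing eq. (9) over the rapidities gives the exact identity
$$\bar E+\Phi=\sum_j\varepsilon(\beta_j)+\int\psi z'.$$
We put $b_n=\varepsilon(\gamma_n)$ and apply eq. (17) to $\psi$. This gives
$$c\,p_b(\sigma)\le e^{-\bar E(I)-\Phi}\le C\,p_b(\sigma).\tag{18}$$
So the Boltzmann weight is, up to a constant, that of a free gas whose level energies $b$ depend on the state. We have to control this dependence.

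Let $u=z-z_*=-g*(\nu-fz_*')$. Its limits at $\pm\infty$ are opposite, so $\|u\|_\infty\le\|u'\|_1\le N+2\lambda$. Since $b_n=a(n-u(\gamma_n))$,
$$b_n-a_n=-u(\gamma_n)\int_0^1a'\big((1-t)n+tz_*(\gamma_n)\big)\,dt.$$
By eq. (11) the integral is nondecreasing in $n$ and bounded by $1/\lambda$. We conclude that
$$\|b-a\|_\infty\le{\|u\|_\infty\over\lambda},\qquad\|b-a\|_{BV}\le{4\|u'\|_1\over\lambda}.\tag{19}$$

Call a state *moderate* if $\lambda\ge\lambda_0$ and $\sum|I_j|\le30\lambda^2$. The other states are covered by the first rule. Its normalization is $\prod_n(1+e^{-|n|/2\lambda})\le e^{1+4\lambda}$, so eq. (5) gives
$$e^{-\bar E(I)}\le4\exp\Big(1+4\lambda-{1\over2\lambda}\sum_j|I_j|\Big)Q(I).$$
For a state which is not moderate the prefactor is at most $4e^{1+4\lambda_0}$. As $\Phi\ge0$, eq. (14) follows for these states.

From now on the state is moderate. Until we fix $d$ and $\lambda_0$, our constants do not depend on them. The $I_j$ are distinct, so $\sum|I_j|\ge(N^2-1)/4$ and $N\le11\lambda$. Eq. (19) then gives $\|b-a\|_{BV}\le52$, and hence $F(b_n)\le Ce^{-|n|/\lambda}$. In particular the sums of $F(a_n)$ and $F(b_n)$ outside $\Lambda_0$ are at most $C$.

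Every block $J$ of depth $j$ satisfies
$$\sum_{n\in J}\big(\sigma_n+F(a_n)+F(b_n)\big)\le M_j\equiv C_1\lambda2^{-j/3}.\tag{20}$$
To see this, put $X=2^{j/3}$. For $|n|\le X\lambda$ we have $\tau'\ge1/(8\lambda X^2)$, so $J$ has at most $1+8\lambda2^{-j/3}$ such levels. The other levels contribute at most $C\lambda/X$, because $\sum|n|(\sigma_n+F(a_n)+F(b_n))\le C\lambda^2$. Finally, $\lambda2^{-j/3}\ge c$ for $j\le j_*$.

We measure the fluctuation of the state by
$$\rho=\max_{0\le j\le j_*}\ \max_{J\ {\rm of\ depth}\ j}{2^{j/16}|\xi(J)|\over\sqrt\lambda},\qquad\xi(J)=\sum_{n\in J}\big(\sigma_n-F(b_n)\big).\tag{21}$$
Let $V\subset\Lambda_0$ be a set of consecutive levels whose $\tau$-diameter is at most $\theta$, where $\theta\ge2^{-j_*}$. It is a disjoint union of blocks with $2^{-j}\le3\theta$, at most two of each depth. Therefore
$$|\xi(V)|\le C\rho\sqrt\lambda\,\theta^{1/16}.\tag{22}$$
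In the Appendix we deduce from this that $\|u'\|_1\le C(1+\rho)\sqrt\lambda$. By eq. (19),
$$\|b-a\|_{BV}\le{C(1+\rho)\over\sqrt\lambda}.\tag{23}$$

We now exhibit one choice of the energies (13) which makes $\sigma$ likely enough. The integers $k_B$ will approximate $b-a$, and the block $J$ will exploit the largest fluctuation. Weighing a gain in likelihood against the probability of the parameters is the two-part coding argument of information theory [14].

Let $y$ be constant on each block $B$ of depth $d$, with a value in $\delta\mathbb Z$ within $\delta$ of $b-a$ at one level of $B$. Put $\tilde w=a+y-b$. Then $|\tilde w|\le53$, and the $BV$ norm of $\tilde w$ on $B$ is at most $2{\rm Var}_B(b-a)+\delta$. By eq. (23) these norms add up to at most $C(1+\rho)/\sqrt\lambda$. Summation by parts on each $B$, with eqs. (22) and (20), gives
$$\Big|\sum_{\Lambda_0}\tilde w_n\xi_n\Big|\le C2^{-d/16}(1+\rho)^2,\qquad\sum_{\Lambda_0}F(b_n)\tilde w_n^2\le C2^{-d/3}(1+\rho)^2.$$

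Let $J$, of depth $j$, attain the maximum in eq. (21). Take $v=a+y-t1_J$ on $\Lambda_0$, with $|t|\le2$. Leaving the levels outside $\Lambda_0$ empty only increases the probability of $\sigma$. Since $v-b$ is bounded on $\Lambda_0$, eq. (7) gives, with an absolute $C_2\ge1$,
$$\log{p_v(\sigma)\over p_b(\sigma)}\ge t\,\xi(J)-C_2M_jt^2-C2^{-d/16}(1+\rho)^2.\tag{24}$$

If $\rho\le1$ we take $t=0$, and the right hand side is at least $-C$. If $\rho>1$ we take for $t$ the point of $\delta\mathbb Z$ nearest to $\xi(J)/(2C_2M_j)$. This is allowed because $|\xi(J)|\le M_j$. The first two terms are then at least
$${\xi(J)^2\over4C_2M_j}-C_2M_j\delta^2\ge c\rho^22^{j/5}-C.$$
We now fix $d$ so large that, for $\rho>1$, the last term of eq. (24) removes at most half of $c\rho^2$. Then
$$\log{p_v(\sigma)\over p_b(\sigma)}\ge{c\over2}\rho^22^{j/5}-C\qquad(\rho>1).\tag{25}$$

These energies have the form (13). (If $t=0$ or $j<d$, we absorb $t1_J$ in the $k_B$ and take $k=0$, with any block of depth $d$.) Since $y$ and $t$ are bounded, the required integers are at most $C2^d\sqrt\lambda$. We fix $\lambda_0$ so that this is at most $\lambda$. By eq. (23) and the choice of $t$, the integers are also at most $C2^d$ when $\rho\le1$, and at most $C2^d\rho\,2^{j/3}$ when $\rho>1$.

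There are at most $2^d+1$ integers, and a given block of depth $j\ge d$ is picked with probability at least $4^{-j}$. So the second rule produces our $v$ with probability at least $c$ when $\rho\le1$, and at least $e^{-C(1+j+\log\rho)}$ when $\rho>1$. But ${c\over2}\rho^22^{j/5}-C(1+j+\log\rho)$ is bounded below for $\rho\ge1$ and $j\ge0$. We conclude that $Q(I)\ge c\,p_b(\sigma)$ in both cases. Together with eq. (18), this proves eq. (14).

Next we prove eq. (15). For $\lambda<\lambda_0$ it follows from $Z\ge1$ and $\Phi\le2\lambda$. For $\lambda\ge\lambda_0$ we take $\Lambda=\mathbb Z+\frac12$ and draw $\sigma$ from $p_a$. Let $\xi^0_n=\sigma_n-F(a_n)$, and let $\rho_0$ be defined by eq. (21) with $\xi^0$ in place of $\xi$. We need three events.

1) The particle number is even, so that $\sigma$ is a state. This has probability $\frac12[1+\prod_n(1-2F(a_n))]\ge\frac12$.

2) We have $\sum|n|\sigma_n\le30\lambda^2$. The mean of this sum is at most $\sum|n|e^{-|n|/\lambda}\le3\lambda^2$, so this has probability at least $9/10$.

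3) We have $\rho_0\le C$. The bound (20) for $F(a_n)$ does not involve the state, and by independence the fourth moment of $\xi^0(J)$ is at most $CM_j\sum_JF(a_n)$. Summing over the blocks, the probability that $\rho_0>x$ is at most $Cx^{-4}\sum_j2^{j/4-j/3}$. So this event too has probability at least $9/10$, for a suitable $C$.

The intersection $\mathcal G$ of these events consists of moderate states, and $p_a(\mathcal G)\ge3/10$.

For a state in $\mathcal G$, let $\nu_*$ have a unit mass at each point $z_*^{-1}(I_j)$, and let $\Delta(\beta)=(\nu-\nu_*)((-\infty,\beta])$. Then
$$u=u_0-K*\Delta,\qquad u_0=-g*(\nu_*-fz_*').$$
Eq. (17) holds also for $z_*$, and it gives $u_0(\beta)=-\sum_n\xi_n^0\,g(\beta-z_*^{-1}(n))+O(1)$. Summation by parts, with eq. (22) for $\xi^0$, then gives $\|u_0\|_\infty\le C\sqrt\lambda$.

Let $\mathcal N(x)$ be the number of $I_j\le x$. We have $\nu_*((-\infty,\beta])=\mathcal N(z_*(\beta))$. By eq. (16), $\nu((-\infty,\beta])$ differs from $\mathcal N(z(\beta))$ by at most $C_0+1$. The $I_j$ are at least one apart, so $\Delta(\beta)$ lies within $C$ of the interval between $0$ and $u(\beta)$. Hence $|u-\Delta|\le|u|+C$, and eq. (8) gives
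$$\|u\|_\infty\le\tfrac12\|u\|_\infty+C+\tfrac32\|u_0\|_\infty.$$
Thus $\|u\|_\infty\le C\sqrt\lambda$, and $\|b-a\|_\infty\le C/\sqrt\lambda$ by eq. (19).

Since $|F(a_n)-F(b_n)|\le|a_n-b_n|(F(a_n)+F(b_n))$, eq. (20) now shows that $\rho\le C$. By eqs. (7), (22) and (23),
$$\log{p_a(\sigma)\over p_b(\sigma)}\le\sum_n(b_n-a_n)\xi_n\le C.$$
With eq. (18) we obtain
$$e^{-\bar E(I)}\ge c\,e^\Phi p_a(\sigma)\qquad\hbox{on }\mathcal G.\tag{26}$$
Summing over $\mathcal G$ proves eq. (15).

Eq. (26) also shows that local Metropolis algorithms cannot have a bounded cost. Take $R\le1$ and $\lambda$ large. Then $a(x)\le1+\log2+|x|/\lambda$, so the variance of $N$ under $p_a$ is at least $c\lambda$. By the Berry–Esseen theorem, $N$ falls in any given interval of length $c'\sqrt\lambda$ with $p_a$-probability at most $1/10$, for a small $c'$. By eq. (26) and $Z\le C_*e^\Phi$, the Gibbs variance of $N$ is then at least $c\lambda$ as well. Now use $N$ as a trial function for the spectral gap. Any reversible chain for this ensemble which changes $N$ by a bounded amount per step has a relaxation time at least of order $\lambda$. Chains with the moves of ref. [3] are of this kind.

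We now come to the conformal limit, $m\to0$ at fixed $r$ and $l$. Put $h(\beta)=\frac12{\rm sgn}\,\beta-g(\beta)$, which is odd and vanishes at infinity. Eq. (3) becomes
$$L\sinh\beta_i+\sum_{j\ne i}h(\beta_i-\beta_j)=k_i,\qquad k_i=I_i+i-{N+1\over2}.\tag{27}$$
The $k_i$ are arbitrary integers with $k_{i+1}-k_i\ge2$.

These labels, and their relation to the characters, are due to Melzer [15]. He obtained them by formally dropping $h$. He cautioned that this should in general change the limiting energies, since rapidities of the same sign stay at finite distances. We show that the total energy is in fact unchanged.

Fix a state. Divide the interval $|\beta|<\frac12\log(1/L)$ into $N+1$ equal open parts. One of them contains no rapidity. Let $\beta_0$ be its midpoint, and let $p$ be the number of rapidities below it. For $i>p$ we have $L(\cosh\beta_i-\sinh\beta_i)\le\sqrt L$. When we sum eq. (27) over $i>p$, the terms $h$ within this group cancel in pairs and the others tend to zero. Treating $i\le p$ in the same way gives
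$$\lambda\bar E=\sum_{i>p}k_i-\sum_{i\le p}k_i+o(1).$$

It remains to find the signs. We have $z(\beta_0)=N/2-p+o(1)$. For $p<N$ and for $p>0$, respectively, this gives
$$z(\beta_{p+1})-z(\beta_0)=k_{p+1}-\tfrac12+o(1),\qquad z(\beta_0)-z(\beta_p)=-k_p-\tfrac12+o(1).$$
By eq. (16) both differences are at least $-1-4/\pi^2>-\frac32$. As the $k_i$ are integers, $k_p\le0\le k_{p+1}$ for small $L$. We conclude that
$$\lim_{m\to0}\bar E(I)={2\pi r\over l}\sum_i|k_i|.\tag{28}$$

Eq. (5) allows us to take the limit inside the sum (4). If no $k_i$ vanishes, the positive and the negative $k_i$ form two independent partitions whose parts differ by at least two. If one $k_i$ vanishes, the same holds with all the parts at least two. With $q=e^{-2\pi r/l}$ and $(q)_n=(1-q)\cdots(1-q^n)$, we find
$$\lim_{m\to0}Z=\Big(\sum_{n\ge0}{q^{n^2}\over(q)_n}\Big)^2+\Big(\sum_{n\ge0}{q^{n^2+n}\over(q)_n}\Big)^2=\bar\chi_{1,2}(q)^2+\bar\chi_{1,1}(q)^2.\tag{29}$$
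The two series are the Rogers–Ramanujan forms of the characters of $M(2,5)$, normalized to start with $1$ (see ref. [15]).

Thus the amplitude (1) produces both squared characters, and the additional factor conjectured in ref. [3] is not needed. The calculation there allowed multiply occupied levels and assumed that the rapidities of different levels separate infinitely. The prefactors $q^{-1/30}$ and $q^{11/30}$ of the modular invariant are absent from eq. (29), as expected, since eq. (3) omits vacuum polarization.

The constants produced by our proof are very large, and we have not tested the algorithm numerically. It would be useful to find the smallest depth $d$ that works in practice. It would also be interesting to treat several species of particles, where the convexity argument for eq. (11) needs a replacement.

## Appendix

**Bounding the decrease of the counting function.**

We prove eq. (16). Write $z'=\mu_+-\mu_-$ for the positive and negative parts. We may assume $\mu_-\ne0$, so that $N\ge1$. The function $\mu_-$ is continuous with compact support, and eq. (8) gives
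$$z'=s*(z'-\nu).\tag{A.1}$$

Between consecutive rapidities $\mu_+$ has mass at least one. Fix $\beta$ and let $\beta_i$ be a rapidity nearest to it. Assign to each $j>i$ the interval $[\beta_{j-1},\beta_j]$, and to each $j<i$ the interval $[\beta_j,\beta_{j+1}]$. No point of the assigned interval is farther from $\beta$ than $\beta_j$ is. Hence $(s*\mu_+)(\beta)\ge\sum_{j\ne i}s(\beta-\beta_j)$, and eq. (A.1) gives
$$\mu_-(\beta)\le\max_js(\beta-\beta_j)+(s*\mu_-)(\beta).\tag{A.2}$$
In particular $\|\mu_-\|_\infty\le2s(0)=3/2\pi$.

Integrate eq. (A.2) over a component $U$ of the complement of the rapidities. The first term gives at most $\frac12$. In the second term, the part of $\mu_-$ inside $U$ gives at most $\frac12\int_U\mu_-$. The part outside $U$ gives at most
$$2\|\mu_-\|_\infty\int_0^\infty x\,s(x)\,dx\le{2\over\pi^2},$$
where we used $s(x)\le(3/2\pi)e^{-3x/2}$. So $\int_U\mu_-\le1+4/\pi^2$, which is the second bound in eq. (16).

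Let $[\alpha,\alpha']$ be the smallest interval containing the support of $\mu_-$, so that $z'(\alpha)=z'(\alpha')=0$. Let $\chi$ be its indicator function and $N_0$ the number of rapidities in it. We have just shown that $\|\mu_-\|_1\le\frac32(N_0+1)$, so it remains to bound $N_0$. Consider
$$T(\beta)=\tfrac12\chi(\beta)-(s*\chi)(\beta)+2s(\beta-\alpha)+2s(\beta-\alpha').$$
This function is nonnegative, because $\int_x^\infty s\le2s(x)$ for $x\ge0$. Its $L^1$ and $BV$ norms are at most $C$, because $\frac12\chi-s*\chi$ is a difference of two translates of one fixed integrable function of bounded variation.

Using the mass of $\mu_+$ between consecutive rapidities once more, we get
$$\int T\,(z'-\nu)\ge-\|T\|_{BV}-\|\mu_-\|_\infty\|T\|_1\ge-C.$$
By eq. (A.1) the left hand side equals $-\frac12[z(\alpha')-z(\alpha)+N_0]$. On the other hand,
$$z(\alpha')-z(\alpha)\ge N_0-1-\tfrac32(N_0+1).$$
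Together these give $N_0\le C$, which completes the proof of eq. (16).

**Bounding the shift of the counting function.**

We prove that $\|u'\|_1\le C(1+\rho)\sqrt\lambda$ for a moderate state. Put $\eta=\nu-fz'$. Then $u'=-K*(\eta+fu')$, and since $f\le\frac12$ we have $\|u'\|_1\le2\|K*\eta\|_1$.

Divide the rapidity axis into the cells $U_i=[i,i+1)$, $i\in\mathbb Z$. Let $D_i$ be the supremum of $|\eta(U)|$ over the intervals $U\subset U_i$. Integration by parts in each cell gives
$$\|K*\eta\|_1\le(1+\|K'\|_1)\sum_iD_i.\tag{A.3}$$

Put $t_i=Re^{|i|}$. On $U_i$ we have $z'\le C\lambda t_i$ and $f\le e^{-ct_i}$. For $|i|\ge2$ we also have $|z|\ge c\lambda t_i-6\lambda$, because $N\le11\lambda$. There are three kinds of cells.

1) The cells with $t_i<1/\lambda$. Their union is an interval on which $\int|z'|\le C\lambda\sum t_i+C_0\le C$. It therefore contains at most $C$ rapidities, and these cells contribute at most $C$ to $\sum D_i$.

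2) The cells with $|i|\ge2$ and $t_i>C_3\lambda$. We take $C_3$ so large that $|z|>30\lambda^2$ on them, and they then contain no rapidity. They contribute at most $C_0+C\lambda\sum t_ie^{-ct_i}\le C$.

3) The remaining cells, of which there are at most $C(1+\log\lambda)$. For an interval $U\subset U_i$, eq. (17) with $\varphi=f1_U$ gives $\eta(U)=\xi(V)+O(1)$, where $V=\{n\in\Lambda_0:\gamma_n\in U\}$. The levels in $V$ are consecutive and differ by at most $C\lambda t_i$, so the $\tau$-diameter of $V$ is at most $Ct_i$. If $|i|\ge2$ and $t_i$ is large, these levels have one sign and $|n|\ge c\lambda t_i$, so the diameter is also at most $C/t_i$.

For the third kind we may thus use eq. (22), with $\theta_i=C\min(t_i,1/t_i)$ for $|i|\ge2$ and $\theta_i=1$ for $|i|\le1$. On these cells $\theta_i\ge2^{-j_*}$ if $C$ is large enough. The $t_i$ form two geometric progressions, so $\sum_i\theta_i^{1/16}\le C$ uniformly in $R$. We conclude that
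$$\sum_iD_i\le C(1+\log\lambda)+C\rho\sqrt\lambda\le C(1+\rho)\sqrt\lambda.$$
With eq. (A.3), this is the bound used in eq. (23).
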